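\documentclass[twoside,a4paper,12pt]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage[hmarginratio=1:1]{geometry}

\theoremstyle{plain}
\newtheorem*{claim*}{Claim}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{con}[thm]{Construction}
\newtheorem{prob}[thm]{Open Problem}

\newcommand{\N}{\mathbb{N}_0}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title{Right noetherian semigroups and Presburger arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A semigroup is {\em right noetherian} when its right congruences satisfy the ascending chain condition.
We prove that such a semigroup is definable in Presburger arithmetic if and only if each of its cancellative subsemigroups embeds in a virtually abelian group, and that this always happens when its $\mathcal{H}$-classes are finite.
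Hence every right noetherian semigroup with finite $\mathcal{H}$-classes is finitely generated, has polynomial growth and has decidable first-order theory.
On the other hand, we construct an $\mathcal{H}$-trivial right noetherian monoid that is not finitely presented, and a right noetherian monoid with cyclic subgroups that is not residually finite.
\end{abstract}

\maketitle

\section{Introduction}

We call a semigroup {\em right noetherian} when it has no infinite strictly ascending chain of right congruences or, what is the same, when each of its right congruences has a finite generating set.\footnote{Some authors use the term for the ascending chain condition on right ideals, which is weaker.}

Commutative semigroups with this property are very well understood.
By theorems of Budach \cite{Budach} and R\'edei \cite{Redei} they are exactly the finitely generated ones, and they are finitely presented.
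Mal'cev showed that they are residually finite \cite{Malcev}.
Their structure is described by the work of Taiclin \cite{Taiclin} and of Eilenberg and Sch\"utzenberger \cite{ES}: every congruence on $\N^k$ is a semilinear set.
Thus a noetherian commutative semigroup can be defined in Presburger arithmetic, the first-order theory of $(\N,+)$, and every first-order question about it can be decided.
Nothing of the kind is true of noetherian groups, which include the polycyclic groups and also Olshanskii's Tarski monsters \cite{Olshanskii}.
The most one can hope for in general is that groups are the only source of difficulty.

Results in this direction have been obtained for particular classes.
Hotzel \cite{Hotzel} treated weakly periodic semigroups, and Kozhukhov \cite{Kozhukhov} treated $0$-simple and inverse semigroups.
Miller and Ru\v{s}kuc \cite{MR} studied subsemigroups and constructions, and proved that the Sch\"utzenberger groups of a right noetherian semigroup are noetherian.
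They record as an open problem whether such a semigroup must even be finitely generated.
Under the stronger assumption that the semigroup algebra is right noetherian there is an extensive theory, for which we refer to Jespers and Okni\'nski \cite{JObook}.

Our aim is to extend the description of Taiclin, Eilenberg and Sch\"utzenberger to right noetherian semigroups, and to find exactly how far it extends.
The main result, Theorem \ref{main}, says that {\em a right noetherian semigroup $S$ is definable in Presburger arithmetic if and only if each cancellative subsemigroup of $S$ embeds in a virtually abelian group, and that this holds whenever the $\mathcal{H}$-classes of $S$ are finite.}
In this case every element of $S$ has the form $v_1^{n_1}\cdots v_d^{n_d}$ for fixed $v_1,\dots,v_d$, and every right congruence is a semilinear condition on the exponents.
No commutativity, regularity or finite generation is assumed.
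In contrast, we show that the theorems of R\'edei and Mal'cev on finite presentability and residual finiteness do not extend to these semigroups (Theorem \ref{counter}).

The paper is organised as follows.
Section 2 collects the facts about acts and definability that we need.
In Section 3 we attach a noetherian group to each prime ideal.
This is an argument in the style of Goldie's theorem; related constructions appear in \cite{FP} and \cite{JObook}.
In Section 4 we prove that these groups are virtually abelian when the $\mathcal{H}$-classes are finite.
One device used there, finding a finite orbit in a countable compact space, is familiar from Karlsson's work on horofunction boundaries (see \cite[Section 5]{Karlsson}).
Section 5 establishes the normal form $v_1^{n_1}\cdots v_d^{n_d}$, Section 6 contains the main theorem, and Section 7 the counterexamples.

\section{Acts and definable sets}

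Acts over a monoid $M$ are right acts on which $1$ acts identically.
An act is {\em noetherian} if its congruences satisfy the ascending chain condition.
The first lemma is folklore.

\begin{lemma}
\label{acts}
Let $A$ be an $M$-act.
\begin{enumerate}
\item If a subact $B$ and the Rees quotient $A/B$ are noetherian, then so is $A$.
\item If $M$ is right noetherian and $A$ is finitely generated, then $A$ is noetherian.
In particular, its subacts are finitely generated, and for every sequence $a_1,a_2,\dots$ in $A$ there are $i<j$ with $a_j\in a_iM$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to show that congruences $\rho\subseteq\rho'$ are equal if they have the same restriction to $B$ and the same join with the Rees congruence of $B$.
If $a\,\rho'\,a'$, then either $a\,\rho\,a'$, or $a\,\rho\,b$ and $a'\,\rho\,b'$ for some $b,b'\in B$.
In the latter case $b\,\rho'\,b'$, so $b\,\rho\,b'$, and again $a\,\rho\,a'$.

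(2) Use (1) and induction on the number of generators, and then consider Rees congruences.
\end{proof}

A set $I\subseteq M$ {\em annihilates} a congruence $\theta$ if $am=a'm$ for all $(a,a')\in\theta$ and $m\in I$.

\begin{lemma}
\label{support}
Let $\theta$ be a congruence on a noetherian act $A$, and suppose that $I$ annihilates $\theta$.
There is a finite set $B\subseteq A$ with the following property:
if $(a,a')\in\theta$, $c\in M$ and $ac\neq a'c$, then $ac=bmc$ for some $b\in B$ and $m\in M$ with $mc\notin I$.
\end{lemma}

\begin{proof}
Let $B$ consist of the entries of a finite symmetric generating set for $\theta$.
Then $a$ is connected to $a'$ by steps $(bm,b'm)$ with $(b,b')$ a generating pair.
Multiply these steps by $c$ and take the first one with $bmc\neq b'mc$.
\end{proof}

A subset of $\N^k$ is {\em definable} if it is first-order definable in $(\N,+)$, and a function is definable if its graph is.
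The definable sets are precisely the semilinear sets \cite{GS}.
If $\Phi(n,n')$ is a definable condition, then the lexicographically least witness $n'$ is a definable function of $n$.
A semigroup is {\em Presburger definable} if it is isomorphic to a definable set with a definable multiplication.

\begin{thm}\cite{Redei,ES}
\label{commutative}
Every congruence on $\N^k$ is finitely generated and definable.
\end{thm}

It follows that, for any elements $a,a'$ of an $\N^k$-act, the set $\{(n,n'):an=a'n'\}$ is definable.
Indeed, the disjoint union of $\N^k$, the subact generated by $a$ and $a'$, and a zero is a finitely generated commutative monoid, if the product of two elements of the subact is taken to be zero.

A structure has an {\em automatic presentation} if its elements can be represented by a regular language in such a way that equality and the operations are recognised by synchronous automata.
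We need only the following facts.

\begin{thm}
\label{automatic}
\begin{enumerate}
\item The structure $(\N,+)$ has an automatic presentation, and the class of structures with an automatic presentation is closed under first-order interpretations with parameters \cite{BG}.
\item A finitely generated group with an automatic presentation is virtually abelian \cite{OT}.
\item A finitely generated semigroup with an automatic presentation has polynomial growth \cite{CORT}.
\end{enumerate}
\end{thm}

We shall also use part of a theorem of Jespers and Okni\'nski.

\begin{thm}\cite{JO}, \cite[Chapter 4]{JObook}
\label{JOthm}
Let $D$ be a submonoid of a virtually polycyclic group $G=DD^{-1}$.
If $D$ satisfies the ascending chain condition on right ideals, then $G$ has a subgroup of finite index whose derived subgroup consists of units of $D$.
\end{thm}

\section{Prime quotients}

In this section $M$ is a right noetherian monoid with a zero, and $P$ is a {\em prime} ideal of $M$; that is, $P\neq M$, and $aMb\subseteq P$ implies $a\in P$ or $b\in P$.
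Let $T=M/P$.
We identify $T\setminus\{0\}$ with $M\setminus P$, so that an equation between non-zero products in $T$ is also an equation in $M$.

For $t\in T$ let $r(t)$ be the right congruence $\{(u,v):tu=tv\}$ on $T$.
Note that $r(t)=r(t')$ if and only if $tu\mapsto t'u$ is an isomorphism of acts $tT\to t'T$.

\begin{defn}
A non-zero element $t\in T$ is {\em rigid} if
\begin{enumerate}
\item $r(st)=r(t)$ whenever $st\neq0$, and
\item any two non-zero subacts of $tT$ have non-zero intersection.
\end{enumerate}
A {\em pivot} for $P$ is a rigid element $x$ with $x^2\neq0$.
\end{defn}

\begin{lemma}
\label{pivot}
Pivots exist. If $t$ is rigid, then so is every non-zero element of $TtT$.
\end{lemma}

\begin{proof}
Suppose that $t$ satisfies (1) and $stu\neq0$.
If $s'stu\neq0$, then $r(s'st)=r(t)=r(st)$, whence $r(s'stu)=r(stu)$.
Also $stuT\cong tuT\subseteq tT$.
So both property (1) and rigidity pass from $t$ to $stu$.

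A non-zero $t$ with $r(t)$ maximal satisfies (1).
Some non-zero element of $tT$ satisfies (2), since otherwise $tT$ would contain infinitely many non-zero subacts meeting pairwise in $0$.
So there is a rigid element $t$.
Choose $s$ with $tst\neq0$.
Then $ts\neq0$ and $r(tst)=r(t)$, so $tsts\neq0$ and $ts$ is a pivot.
\end{proof}

Fix a pivot $x$.
Let $R$ be the act $xT$, and let $D$ be the monoid of injective endomorphisms of $R$, written on the left.
The map $\alpha\mapsto\alpha x$ is a bijection from $D$ onto $\{y\in R:r(y)=r(x)\}$.
Put
$$W=\{w\in T:r(xw)=r(x)\},$$
and for $w\in W$ define $\bar w\in D$ by $\bar wx=xw$.
Then $W$ is a submonoid of $M$, it contains $x$ and is disjoint from $P$, and $w\mapsto\bar w$ is a homomorphism of $W$ onto $D$.
The endomorphism $\bar x$ is left multiplication by $x$.

\begin{lemma}
\label{rigidity}
Let $0\neq y\in R$.
Two embeddings $\phi,\psi:yT\to R$ that agree at a non-zero element are equal.
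\end{lemma}

\begin{proof}
Let $E$ be the subact of $yT$ on which $\phi$ and $\psi$ agree, and suppose that $y\notin E$.
Choose $e\in E$ and $t\in T$ with $etx\neq0$.
Left multiplication by $et$ is an embedding $\gamma:R\to E$.
So $\alpha=\gamma\phi$ and $\beta=\gamma\psi$ are injective endomorphisms of $yT$, with images in $E$, which agree precisely on $E$.

By the ascending chain condition, for some $n$ the non-trivial pair $(\alpha^{n}\alpha y,\alpha^n\beta y)$ lies in the congruence generated by the pairs $(\alpha^i\alpha y,\alpha^i\beta y)$ with $i<n$.
Hence $\alpha^{n+1}y$ equals $\alpha^i\alpha(ym)$ or $\alpha^i\beta(ym)$ for some $i<n$ and some $m$ with $ym\notin E$.
But $v=\alpha^{n-i}y$ lies in $E$, so $\alpha^{n+1}y=\alpha^i\alpha v=\alpha^i\beta v$.
Injectivity gives $ym=v\in E$, a contradiction.
\end{proof}

Clearly $D$ is left cancellative, and by Lemma \ref{rigidity} it is right cancellative.
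Given $\alpha,\beta\in D$, there are $v,v'\in R$ with $\alpha v=\beta v'\neq0$.
Choose $t$ with $vtx\neq0$.
Then $vtx=\gamma x$ and $v'tx=\gamma'x$ for some $\gamma,\gamma'\in D$, and $\alpha\gamma=\beta\gamma'$.
Therefore $D$ has a group of right fractions $G=DD^{-1}$.
We call the groups arising in this way, for all $P$ and $x$, the {\em prime groups} of $M$.

We now introduce coordinates on $R$.
As $TxT$ is finitely generated as a right ideal, we have $TxT=t_1R\cup\dots\cup t_lR$ with $t_1=1$ and all $t_ix\neq0$.
If $0\neq tx=t_iy$ with $y\in R$, then $r(y)=r(tx)=r(x)$.
Thus
\begin{equation}
\label{column}
\text{every non-zero element of $Tx$ has the form $t_i(\alpha x)$ with $\alpha\in D$.}
\end{equation}
For $y\in R$, left multiplication by $yt_i$ on $R$ is either zero or an element of $D$; we denote it by $y[i]$.
Then $(\alpha y)[i]=\alpha\,y[i]$ for $\alpha\in D$, and
\begin{equation}
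\label{monomial}
(ym)[i]=\begin{cases}y[j]\alpha&\text{if }mt_ix=t_j(\alpha x),\\0&\text{if }mt_ix=0.\end{cases}
\end{equation}
By primeness and (\ref{column}), if $y\neq0$ then some $y[i]\neq0$.
For a subgroup $H$ of $G$ we define congruences on $R$ by
$$y\,\theta_H\,y'\iff Hy[i]=Hy'[i]\text{ for all }i,\qquad y\,\lambda\,y'\iff r(y)=r(y'),$$
and we put $\rho_H=\theta_H\cap\lambda$.
Each of these has $\{0\}$ as a class, and $\theta_H$ has finitely many classes if $H$ has finite index.

\begin{lemma}
\label{coordinates}
\begin{enumerate}
\item If $y,y'\in R$ are non-zero and $y\,\lambda\,y'$, then there is $g\in G$ with $y'[i]=gy[i]$ for all $i$.
Moreover, $\alpha y'=\beta y$ whenever $\alpha,\beta\in D$ and $\alpha g=\beta$.
\item The congruence $\theta_H/\rho_H$ on $R/\rho_H$ is annihilated by $P\cup MxM$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\phi:yT\to y'T$ be the isomorphism sending $y$ to $y'$.
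It sends $y[i]\gamma x=yt_i(\gamma x)$ to $y'[i]\gamma x$ for all $\gamma\in D$.
So $y[i]=0$ if and only if $y'[i]=0$, and $y[i]\gamma=y[j]\delta$ implies $y'[i]\gamma=y'[j]\delta$.
Hence $g=y'[i]y[i]^{-1}$ is the same for all $i$ with $y[i]\neq0$.
For such an $i$ the embeddings $\alpha\phi$ and $\beta$ agree at $yt_ix$, and Lemma \ref{rigidity} applies.

(2) Let $y\,\theta_H\,y'$ and $u\in TxT$.
Then $yu\,\theta_H\,y'u$.
Either both elements are zero, or $u$ is rigid and $r(yu)=r(u)=r(y'u)$.
\end{proof}

\begin{prop}
\label{pair}
The monoid $D$ satisfies the ascending chain condition on right ideals, and the group $G$ is noetherian.
\end{prop}

\begin{proof}
If $\beta x=(\alpha x)m$, then $m\in W$ and $\beta=\alpha\bar m$.
So the first statement follows from Lemma \ref{acts}.
We have $\alpha x\,\theta_H\,\beta x$ if and only if $\alpha\beta^{-1}\in H$.
Thus $H\mapsto\theta_H$ preserves strict inclusions, and the second statement follows.
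\end{proof}

\section{Cancellative monoids}

Let $D$ be a submonoid of a group, and suppose that $D$ satisfies the ascending chain condition on right ideals.
Considering the sequence $b,vb,v^2b,\dots$, we see that
\begin{equation}
\label{conj}
\text{for all $v,b\in D$ there is $k\geq1$ with $b^{-1}v^kb\in D$.}
\end{equation}
The goal of this section is the following result.

\begin{thm}
\label{cancellative}
Let $D$ be a submonoid of a noetherian group $G=DD^{-1}$.
If $D$ satisfies the ascending chain condition on right ideals and its group of units $U$ is finite, then $G$ is virtually abelian.
\end{thm}

We prepare for the proof with three lemmas, in which $D$ and $G$ are as in the theorem and $D\neq U$.
Fix a finite set $\mathcal{A}$ with $D\setminus U=\mathcal{A}D$.

\begin{lemma}
\label{atoms}
Every element of $D$ has the form $a_1\cdots a_nu$ with $n\geq0$, $a_i\in\mathcal{A}$ and $u\in U$.
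If $v\in D\setminus U$, then $\bigcap_nv^nD=\emptyset$.
\end{lemma}

\begin{proof}
If either statement fails, there is an infinite sequence in $D$ with $m_i\in(D\setminus U)m_{i+1}$ for all $i$.
Then for some $i<j$ we have $m_j=m_iy=vm_jy$, where $y\in D$ and $v\in D\setminus U$.
So $y^{-1}=m_j^{-1}vm_j$, and $y$ is a unit by (\ref{conj}).
Since $U$ is finite, $v$ has finite order, a contradiction.
\end{proof}

Preorder $G$ by $g\leq h\iff h\in gD$.
This preorder is directed and invariant under left multiplication, and $D$ is cofinal in $G$.
The lower sets of $D$ are the complements of its (possibly empty) right ideals.
They satisfy the descending chain condition, so each lower set $L$ has an ordinal rank $\rk L$, which strictly increases with $L$.
For $b\in D$ put $L_b=\{m\in D:bm\in L\}$.
We record three facts.
\begin{enumerate}
\item[(a)] $\rk L_b\leq\rk L$.
Indeed, $L'\mapsto(L\setminus bD)\cup bL'$ embeds the lower subsets of $L_b$ in those of $L$.
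\item[(b)] For $v\in D$ there is $k\geq1$ with $L_{v^k}\subseteq L$, by (\ref{conj}) applied to the generators of $D\setminus L$.
The chain $L\supseteq L_{v^k}\supseteq L_{v^{2k}}\supseteq\cdots$ terminates, so there are only finitely many sets $L_{v^n}$.
\item[(c)] The lower sets form a countable compact subspace of $2^D$.
If $L_i\to L$, then $L_i\subseteq L$ for all large $i$, because $D\setminus L$ is finitely generated.
\end{enumerate}
We write $v^*$ for $\{v^n:n\geq0\}$.

\begin{lemma}
\label{ray}
Every infinite lower set of $D$ contains a set $cv^*$ with $c\in D$ and $v\in D\setminus U$.
\end{lemma}

\begin{proof}
Let $\mathcal{X}$ be the closed set of those lower sets $L$ such that $1\in L$ and $m\mathcal{A}\cap L\neq\emptyset$ for all $m\in L$.
By K\"onig's lemma, an infinite lower set contains all initial products of some infinite sequence from $\mathcal{A}$, and these generate a member of $\mathcal{X}$.
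Order $\mathcal{A}$ linearly.
For $L\in\mathcal{X}$, let $a(L)$ be the first element of $\mathcal{A}\cap L$, and put $\Phi(L)=L_{a(L)}$.
Then $\Phi:\mathcal{X}\to\mathcal{X}$ is continuous, and the initial products of the sequence $a(L),a(\Phi L),\dots$ lie in $L$.
By (b), this sequence is ultimately periodic if and only if the orbit of $L$ is finite.
So it suffices to show that all orbits are finite.

Let $\omega(L)$ be the set of limits of subsequences of $(\Phi^nL)$.
Being countable and compact, it has an isolated point.
If the orbit of $L$ lies in $\omega(L)$, it must visit that point infinitely often, and so it is finite.
In particular, every non-empty closed invariant set contains a cycle, as one sees by passing to a minimal such set.

An {\em exit} from a cycle is a set $L'\in\mathcal{X}$ such that $L'\subseteq L''$ and $a(L')\neq a(L'')$ for some $L''$ on the cycle.
The exits from a given cycle form a closed set.
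Call a non-empty closed invariant set {\em unstable} if it contains an exit from each cycle that it contains.

If $L$ has infinite orbit, then $\omega(L)$ is unstable.
For let $L''$ lie on a cycle in $\omega(L)$.
By (c), $\Phi^nL\subseteq L''$ for infinitely many $n$.
Such an inclusion is preserved by $\Phi$ as long as the two sets have the same first letter, and this cannot go on for ever.
So the orbit of $L$ contains infinitely many exits from the cycle, and they accumulate at an exit.

Suppose that there is an infinite orbit.
By compactness and Zorn's lemma there is a minimal unstable set $Z$.
By (a), the rank is constant on each cycle; choose a cycle in $Z$ of least rank, and an exit $L'\in Z$ from it.
The rank of $L'$ is smaller still, so by (a) the orbit of $L'$ is infinite.
Hence $\omega(L')$ is unstable, and therefore equal to $Z$.
But then the orbit of $L'$ lies in $\omega(L')$, so it is finite, a contradiction.
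\end{proof}

\begin{lemma}
\label{ideal}
There is a non-empty ideal $K$ of $D$ with $K\subseteq aD$ for all $a\in\mathcal{A}$.
\end{lemma}

\begin{proof}
We first show, by induction on rank, that each lower set $L$ lies in a product $v_1^*\cdots v_d^*$.
We may assume that $L$ is infinite, so that $cv^*\subseteq L$ as in Lemma \ref{ray}.
Put $L'=L_c$.
By (b) we can replace $v$ by a power so that $L'_v\subseteq L'$.
Lemma \ref{atoms} now gives
$$L\subseteq(L\setminus cD)\cup cv^*(L'\setminus vD).$$
Both $L\setminus cD$ and $L'\setminus vD$ have smaller rank than $L$, and the induction is complete.

In particular $D=v_1^*\cdots v_d^*$.
By (b), each lower set $L$ has only finitely many translates $L_b$.
Take for $L$ the complement of the non-empty right ideal $Y=\bigcap_{a\in\mathcal{A}}aD$.
Then $K=\{m\in D:Dm\subseteq Y\}$ is the intersection of the finitely many non-empty right ideals $D\setminus L_b$, and so is non-empty.
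\end{proof}

\begin{proof}[Proof of Theorem \ref{cancellative}]
We use induction on $\rk D$.
If $D=U$ then $G$ is finite, so let $D\neq U$.
We shall find a transitive action of $G$ with virtually abelian stabilisers, part of whose Schreier graph grows linearly.

The group $G$ acts by left multiplication on the subspace of $2^G$ consisting of the non-empty directed lower sets of $G$.
Those that contain $1$ are the downward closures of the non-empty directed lower sets of $D$.
By (c), the latter form a closed set on which taking the downward closure is continuous.
So the directed lower sets $V$ of $G$ with $1\in V$ and $\mathcal{A}\not\subseteq V$ form a countable compact open subspace $\partial$.
It contains the downward closure of $1$.
The points of $\partial$ of greatest Cantor--Bendixson rank are finite in number, and $G$ preserves this rank.
Hence there is an orbit $\Omega$ such that $\Omega\cap\partial$ is finite and non-empty.

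Let $V\in\Omega\cap\partial$.
For $b\in V\cap D$ we have $D\not\subseteq b^{-1}V$, so on multiplying $b$ by suitable generators we eventually leave $V$.
Thus the elements $b\in V\cap D$ with $b^{-1}V\in\partial$ are cofinal in $V$.
As $V$ is directed, one value of $b^{-1}V$ occurs cofinally.
Replacing $V$ by this value, we may assume that $D_V=D\cap G_V$ is cofinal in $V$, where $G_V$ is the stabiliser of $V$.
Each $g\in G_V$ lies in $V$, so $g^{-1}b\in D_V$ for some $b\in D_V$.
Hence $G_V=D_VD_V^{-1}$.
Downward closure embeds the lower sets of $D_V$ in those of $V\cap D$, and $V\cap D\neq D$.
By induction, $G_V$ is virtually abelian.

Let $K$ be as in Lemma \ref{ideal}, and put $K^0=D$.
For $a\in\mathcal{A}\cup U$ we have
\begin{equation}
\label{lipschitz}
K^{n+1}\subseteq aK^n\subseteq K^n.
\end{equation}
So $K^n\subseteq wD$ for each product $w$ of $n$ generators, and for $V'\in\Omega$ we can define $\delta(V')$ to be the least $n$ with $V'\cap K^n=\emptyset$.
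By (\ref{lipschitz}), $\delta$ changes by at most $1$ along each edge of the Schreier graph of $\Omega$ with respect to $\mathcal{A}\cup U$.

Let $\Omega^+=\{V'\in\Omega:1\in V'\}$; this is the set where $\delta>0$.
It is infinite, since if $a\in\mathcal{A}\setminus V$ then $a^jV$ contains $a^j$ but not $a^{j+1}$.
Since $\Omega\cap\partial$ is finite, Lemma \ref{atoms} shows that each $b\in D$ is omitted by only finitely many members of $\Omega^+$.
Fix $z\in K$, and let $s$ be the number that omit $z$.
For $V'\in\Omega^+$ we have $\delta(z^{-1}V')<\delta(V')$.
Hence $\Omega^+$ meets at most $s$ orbits of $\langle z\rangle$, and $\delta$ takes each positive value at most once on each of them.
It follows that $\delta$ is unbounded, and that if $\delta(V')>n$ then the ball of radius $n$ about $V'$ has at most $s(2n+1)$ vertices.

Consider the subgroups of $G$ that are limits in $2^G$ of stabilisers $G_{V_i}$ with $\delta(V_i)\to\infty$.
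They form a non-empty compact set, which is invariant under conjugation, and is countable because $G$ is noetherian.
A point $H$ of greatest Cantor--Bendixson rank therefore has finitely many conjugates.
As $H$ is finitely generated, it lies in some $G_{V_i}$, and so is virtually abelian.
The ball of radius $n$ about $H$ in the Schreier graph of $G/H$ has at most $s(2n+1)$ vertices.
So the finitely generated group $N_G(H)/H$ has at most linear growth, and hence is virtually cyclic \cite{Justin}.
Since $N_G(H)$ has finite index, $G$ is virtually polycyclic.
By Theorem \ref{JOthm}, it has a subgroup of finite index with finite derived subgroup.
Being finitely generated, that subgroup is virtually abelian.
\end{proof}

We now apply Theorem \ref{cancellative} to prime groups.

\begin{corollary}
\label{Hfinite}
Let $M$ be a right noetherian monoid with zero.
If all $\mathcal{H}$-classes of $M$ are finite, then all prime groups of $M$ are virtually abelian.
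\end{corollary}

\begin{proof}
We use the notation of Section 3.
By Proposition \ref{pair} and Theorem \ref{cancellative}, it suffices to show that the group of units $U$ of $D$ is finite.
Let $W'=\{w\in W:\bar w\in U\}$ and $O=W'x$.
Since $xwx=\bar w\bar xx$, the rule $\pi(wx)=\bar w$ defines a surjection $\pi:O\to U$, and $\pi(we)=\bar w\pi(e)$ for $w\in W'$ and $e\in O$.

Suppose that $e,e'\in O$ and $e'=em$.
As $r(e)=r(e')=r(x)$, we have $m\in W$, and $\bar m=\bar x^{-1}\pi(e)^{-1}\pi(e')\bar x$.
By (\ref{conj}), $\bar m$ is a unit.
If $\bar m\bar m'=1$, then $emm'=e$, so $e\,\mathcal{R}\,e'$.
If $\pi(e)=\pi(e')$, then $\bar m=1$ and $e=e'$.
By Lemma \ref{acts}, it follows that $O$ meets only finitely many $\mathcal{R}$-classes and that the fibres of $\pi$ are finite.

Among the finite non-empty sets $W'e_0\cap\pi^{-1}(1)$ with $e_0\in O$, choose a minimal one, and let $e$ belong to it.
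By minimality, $e\in W'e'$ for all $e'\in W'e$.
So $W'e$ lies in one $\mathcal{L}$-class, and hence in finitely many $\mathcal{H}$-classes.
Therefore $U=\pi(W'e)$ is finite.
\end{proof}

\section{Bounded generation}

In this section $M$ is a right noetherian monoid with zero, all of whose prime groups are virtually abelian.
Every $M$-act $A$ is assumed to have an element $0$ with $A0=\{0\}$.

For a prime ideal $P$ and a pivot $x$ we keep the notation of Section 3.
In addition we fix a free abelian normal subgroup $G_0$ of finite index in $G$, and put $C=D\cap G_0$.
Note that $D$ meets every coset of $G_0$.

\begin{lemma}
\label{central}
The monoid $C$ is finitely generated, and $D$ is a finite union of sets $\delta C$.
The pivot can be chosen so that $\bar x\in C$ is central in $G$ and every $\alpha D$, $\alpha\in D$, contains a power of $\bar x$.
\end{lemma}

\begin{proof}
If $\alpha$ and $\beta$ lie in the same coset of $G_0$, then $\beta\in\alpha D$ if and only if $\beta\in\alpha C$.
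So, by Proposition \ref{pair}, $D$ is a finite union of sets $\delta C$, and $C$ has the ascending chain condition on ideals.
Consequently the cancellative commutative monoid $C$ is generated by its group of units, which is finitely generated, together with finitely many generators of its ideal of non-units.

Let $\gamma$ be the product of a finite generating set of $C$.
Every $\alpha\in D$ has a power in $C$, so $\alpha D$ contains a power of $\gamma$.
Take coset representatives $\beta_1=1,\beta_2,\dots,\beta_s\in D$ for $G_0$.
By (\ref{conj}) there is $k\geq1$ such that each $\beta_j^{-1}\gamma^k\beta_j$ lies in $C$.
The product $\zeta$ of these elements is central in $G$ and lies in $\gamma C$.
Write $\zeta^n=\bar x\beta$ with $n\geq1$ and $\beta\in D$, and put $x'=\beta x$.
Under the isomorphism $\beta:R\to x'T$, left multiplication by $x'$ on $x'T$ corresponds to $\bar x\beta=\zeta^n$.
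So $x'$ is a pivot of the required kind.
\end{proof}

From now on we fix such a pivot for every prime ideal.
Then $x$ commutes with each $\alpha x$, and (\ref{column}) gives
\begin{equation}
\label{powers}
Tx^kT=t_1x^kT\cup\dots\cup t_lx^kT\qquad(k\geq1).
\end{equation}
Every non-zero subact of $R$ contains some $\alpha x$, and hence a power of $x$.
By primeness, so does every non-zero ideal of $T$.

If $b$ is an element of an $M$-act, then $b(\alpha x)w=b(\alpha\bar wx)$ for $w\in W$.
So $W$ acts through $D$ on any union of sets of the form
$$bDx=\{b(\alpha x):\alpha\in D\}=bxW.$$

\begin{lemma}
\label{stable}
Let $I$ be an ideal of $M$ and let $v\in M$.
There is $p\geq1$ such that, for all $m\in M$, if $mv^j\in I$ for some $j$ then $mv^p\in I$.
\end{lemma}

\begin{proof}
We show that for each finitely generated act $A$ there is $p$ such that $av^j=0$ implies $av^p=0$; the lemma is the case $A=M/I$.
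If $p'$ works for a subact $B$ and $p''$ for $A/B$, then $p'+p''$ works for $A$.
By the ascending chain condition on subacts, it suffices to find a non-zero subact with the property in each $A\neq\{0\}$.

Choose $0\neq c\in A$ such that the ideal $P=\{m:cMm=\{0\}\}$ is maximal.
If $uMu'\subseteq P$ and $ctu\neq0$, then maximality, applied to $ctu$, gives $u'\in P$.
So $P$ is prime, and $cM$ is a $T$-act.
We have $cMx^k\neq\{0\}$ for all $k$, so by (\ref{powers}) there is $i$ with $ct_ix^k\neq0$ for all $k$.
The homomorphism $R\to A$, $y\mapsto ct_iy$, therefore sends only $0$ to $0$.
Its image has the property, since whether $yv^j=0$ is decided in the finite act $R/\theta_G$.
\end{proof}

\begin{prop}
\label{bounded}
There are $v_1,\dots,v_d\in M$ with $M=v_1^*\cdots v_d^*$.
\end{prop}

\begin{proof}
Call a set {\em bounded} if it lies in such a product.
Finite unions and products of bounded sets are bounded.
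We show that $M\setminus I$ is bounded for every ideal $I$, and we may assume this for all larger ideals.
If $I\neq M$ is not prime, there are larger ideals $I_1,I_2$ with $I_1I_2\subseteq I$.
Writing $I_1=\bigcup_iu_iM$, we have
$$M\setminus I\subseteq(M\setminus I_1)\cup\bigcup_iu_i(M\setminus I_2).$$

Now let $I=P$ be prime, and put $J_k=P\cup Mx^kM$.
As $M\setminus J_1$ is bounded and $TxT=\bigcup_it_iR$, it suffices to bound $R\setminus\{0\}$.
Let $0\neq y\in R$.

Suppose that $\bar x$ is not a unit of $D$.
If $y\in\bar x^kR$ for all $k$ and $y[i]\neq0$, then the right ideals $\bar x^{-k}y[i]D$ of $D$ ascend strictly, which is impossible.
So $y=x^k(xm)$ with $xm\notin\bar xR$.
For $u\in T$ the element $xt_ix^2u=x[i]\bar x(xu)$ lies in $\bar xR$, because $\bar x$ is central.
By (\ref{powers}), therefore, $m\notin J_2$, and $y\in x^*(M\setminus J_2)$.

Suppose that $\bar x$ is a unit.
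Then $D=G$ by Lemma \ref{central}.
By Lemma \ref{coordinates} we have $\rho_G=\lambda$, and $J_1$ annihilates $\theta_G/\lambda$.
This congruence has finitely many classes, so Lemma \ref{support} provides a finite set $B\subseteq T$, independent of $y$, such that $y\,\lambda\,xbm$ for some $b\in B$ and $m\in(M\setminus J_1)\cup\{1\}$.
By Lemma \ref{coordinates}(1), $y=(gx)bm$ for some $g\in D$.
Finally, $Dx$ is bounded by Lemma \ref{central}, since we can lift generators from $D$ to $W$.
\end{proof}

The next lemma shows that a subgroup of $G$ controls when two elements of $x^kR$ act alike on a given point.

\begin{lemma}
\label{saturation}
Let $P$ be a prime ideal and let $b$ be an element of an $M$-act.
There is a subgroup $H$ of $G_0$ such that, for all large $k$ and all non-zero $y,y'\in R$:
\begin{enumerate}
\item if $y\,\rho_H\,y'$, then $bx^ky=bx^ky'$;
\item if $bx^ky=bx^ky'$ and $y\,\theta_{G_0}\,y'$, then $y\,\theta_H\,y'$.
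\end{enumerate}
\end{lemma}

\begin{proof}
The relation $b(\alpha x)=b(\beta x)$ is a congruence on $C$, so
$$H=\{\alpha\beta^{-1}:\alpha,\beta\in C,\ b(\alpha x)=b(\beta x)\}$$
is a subgroup of $G_0$.
By Lemma \ref{central}, for $h\in H$ and all large $k$ we have $h\bar x^k\in C$ and $b(h\bar x^kx)=b(\bar x^kx)$.

(1) As $\{0\}$ is a $\rho_H$-class, it suffices to treat the finitely many pairs $(y,y')$ in a generating set for $\rho_H$.
For such a pair, the element $g$ of Lemma \ref{coordinates}(1) lies in $H$, and $\bar x^ky'=(g\bar x^k)y$ for large $k$.
Writing $y=xm$, we obtain
$$bx^ky'=b(g\bar x^kx)m=b(\bar x^kx)m=bx^ky.$$

(2) We have $y[i]=0$ if and only if $y'[i]=0$.
If they are non-zero, choose $\delta\in D$ such that $y[i]\delta$ and $y'[i]\delta$ lie in $C$.
Multiplying $bx^ky=bx^ky'$ by $t_i(\delta x)$ gives $b(\bar x^ky[i]\delta x)=b(\bar x^ky'[i]\delta x)$.
Hence $y[i]y'[i]^{-1}\in H$.
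\end{proof}

\section{Definability}

We now come to the main result.

\begin{thm}
\label{main}
The following are equivalent for a right noetherian semigroup $S$:
\begin{enumerate}
\item $S$ is Presburger definable;
\item $S$ has an automatic presentation;
\item every cancellative subsemigroup of $S$ embeds in a virtually abelian group.
\end{enumerate}
These conditions hold whenever all $\mathcal{H}$-classes of $S$ are finite.
When they hold, there are $v_1,\dots,v_d$ such that $S^1=v_1^*\cdots v_d^*$ and, for every right congruence $\rho$ on $S^1$, the set
$$\{(n,n')\in\N^d\times\N^d:v_1^{n_1}\cdots v_d^{n_d}\ \rho\ v_1^{n'_1}\cdots v_d^{n'_d}\}$$
is semilinear.
\end{thm}

Until we reach the proof, we keep the assumptions and notation of Section 5.
We shall show that equality in an act can be tested in finitely many sets $bDx$, where it is governed by commutative monoids.
The main task is then to rewrite any product that lands in such a set so that its value there can be read off.

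Let $X\subseteq\N^k$ be definable.
A statement holds {\em piecewise} on $X$ if it holds on each part of a finite partition of $X$ into definable sets.

\begin{defn}
A {\em family} in a monoid is a map $f$ from a definable set $X$ to the monoid which piecewise has the form
$$f(n)=v_1^{\phi_1(n)}\cdots v_s^{\phi_s(n)},$$
with fixed elements $v_i$ and definable functions $\phi_i:X\to\N$.
An $M$-act $A$ is {\em tame} if $\{n\in X:af(n)=a'f'(n)\}$ is definable for all $a,a'\in A$ and all families $f,f':X\to M$.
An ideal $I$ is {\em tame} if every finitely generated act $A$ with $AI=\{0\}$ is tame.
\end{defn}

Finite acts are clearly tame.
If $I$ is tame, then so is the act $M/I$, and hence $\{n:f(n)\in I\}$ is definable for every family $f$.
By Proposition \ref{bounded}, $M$ is the image of a family.
We may therefore quantify over $M$ in conditions built from equations in tame acts, and choose witnesses that form a family.
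By Lemma \ref{central} we may likewise quantify over $D$.

The virtually abelian group $G$ is Presburger definable, by means of coset representatives and coordinates on $G_0$.
In these coordinates its subgroups are definable sets, and families in $D$ are definable maps.
So a family $\alpha$ in $D$ can be written piecewise as a constant times a family in $C$.
By the remark after Theorem \ref{commutative}, for families $\alpha,\alpha'$ in $D$ and elements $b,b'$ of any $M$-act,
\begin{equation}
\label{local}
\{n:b(\alpha(n)x)=b'(\alpha'(n)x)\}\text{ is definable.}
\end{equation}

\begin{lemma}
\label{rewriting}
Let $f$ be a family in $M$.
\begin{enumerate}
\item For a prime ideal $P$ and each $i$, piecewise either $f(n)t_ix\in P$, or $f(n)t_ix=t_j(\alpha(n)x)$ with $\alpha$ a family in $D$.
\item Let $I\neq M$ be a tame ideal, let $c\in M\setminus I$, and suppose that $f(n)c\in I$ for all $n$.
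Then piecewise $f(n)c=f_1(n)ug(n)$, where $f_1$ and $g$ are families, $u$ belongs to a finite subset of $I$ depending only on $I$, and $g(n)$ is a right factor of an element of $Mc\setminus I$.
\item Let $I=u_1M\cup\dots\cup u_sM\neq M$ be a tame ideal containing all $f(n)$.
Then piecewise $f(n)=u_jg(n)$ with $g$ a family.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_s$ generate an ideal as a right ideal.
For $v\in M$ choose equations $vu_i=u_{\sigma(i)}m_i$.
Then
$$v^ku_i=u_{\sigma^k(i)}m_{\sigma^{k-1}(i)}\cdots m_{\sigma(i)}m_i.$$
The sequence $\sigma^k(i)$ is ultimately periodic, so piecewise in $k$ this is some $u_j$ times a family.
Treating the factors of $f$ from right to left, we find that piecewise $f(n)u_i=u_jg(n)$.
The same argument, with the equations for $vt_ix$ given by (\ref{column}), proves (1).
It also shows that (3) follows from (2) with $c=1$.

For (2), fix a finite generating set for $M$ and write the fixed elements occurring in $f$ as words in it.
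As $c\notin I$ and $f(n)c\in I$, the resulting word for $f(n)$ factorises as $f_1(n)vf_2(n)$, where $v$ is a generator, $f_2(n)c\notin I$ and $vf_2(n)c\in I$.
Since $I$ is tame, the position of $v$ can be chosen definably, so that $f_1$ and $f_2$ are families and $v$ is piecewise constant.
Fix a finite generating set for the right ideal $\{m:vm\in I\}$.
Then $f_2(n)c=m_0g(n)$ for one of these generators $m_0$ and some $g(n)\in M$.
This is an equation between non-zero elements of the tame act $M/I$, so we can take $m_0$ piecewise constant and $g$ a family.
Put $u=vm_0$.
\end{proof}

\begin{defn}
A {\em target} in an act $A$ consists of a prime ideal $P$, with pivot $x$, and a finite union $N$ of sets $bDx$ with $b\in A$.
A {\em family in $N$} is a map that is piecewise of the form $b(\alpha(n)x)$, with $bDx\subseteq N$ and $\alpha$ a family in $D$.

Let $a\in A$ and let $f:X\to M$ be a family.
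We say that $af$ is {\em resolved at depth $q$} if there are a definable set $X'\subseteq X$, containing every $n$ with $af(n)\in N$, and a family $h:X'\to N$ such that
$$af(n)x^q=h(n)\quad\text{for all }n\in X'.$$
\end{defn}

Being resolved can be checked piecewise, and depends only on the map $n\mapsto af(n)$.
Piecewise constant maps are resolved at depth $0$.
Since $Nx\subseteq N$, a map resolved at depth $q$ is resolved at every greater depth, and if $afx^p$ is resolved at depth $q$ then $af$ is resolved at depth $p+q$.

\begin{lemma}
\label{tests}
Let $A$ be a finitely generated act.
Suppose that for each target in $A$ and each $a\in A$ there is $q$ such that $af$ is resolved at depth $q$ for all families $f$.
Then $A$ is tame.
\end{lemma}

\begin{proof}
For an ideal $I$, let $\theta^I$ be the congruence consisting of all $(e,e')\in A\times A$ with $em=e'm$ for all $m\in I$.
We prove that if $(af(n),a'f'(n))\in\theta^I$ for all $n$, then $\{n:af(n)=a'f'(n)\}$ is definable.
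The lemma is the case $I=\{0\}$.
The case $I=M$ is trivial, so let $I\neq M$ and assume the statement for all larger ideals.

Choose $u\notin I$ such that $P=\{m:uMm\subseteq I\}$ is maximal.
As in the proof of Lemma \ref{stable}, $P$ is prime.
It annihilates the congruence generated by all pairs $(ek,e'k)$ with $(e,e')\in\theta^I$ and $k\in MuM$.
Let $B$ be the set given by Lemma \ref{support} for this congruence, and let $N$ be the union of the sets $(bt_i)Dx$ with $b\in B$.
By (\ref{column}),
\begin{equation}
\label{intarget}
(e,e')\in\theta^I,\ k\in MuM,\ ekx\neq e'kx\quad\Longrightarrow\quad ekx,\ e'kx\in N.
\end{equation}

Take $q$ as in the hypothesis, for $N$ and for both $a$ and $a'$.
Since $x^{q+1}\notin P$, the ideal $I'=I\cup MuMx^{q+1}M$ is larger than $I$.
As a right ideal it is generated by $I$ and finitely many elements $kx^{q+1}$ with $k\in MuM$.
For each such $k$, let $h$ and $h'$ resolve $afkx$ and $a'f'kx$ at depth $q$.
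By (\ref{intarget}), we have $af(n)kx^{q+1}\neq a'f'(n)kx^{q+1}$ if and only if $h(n)$ and $h'(n)$ are both defined and are different.
This is a definable condition, by (\ref{local}).
So the set of $n$ with $(af(n),a'f'(n))\in\theta^{I'}$ is definable.
Outside this set $af(n)\neq a'f'(n)$, and on it we apply the statement for $I'$.
\end{proof}

Given a target with pivot $x$, we say that a family $f$ {\em avoids} an ideal $I$ if $f(n)x^j\notin I$ for all $n$ and $j$.
By Lemma \ref{stable}, this just means that $f(n)x^p\notin I$ for all $n$, where $p$ is any sufficiently large integer, depending only on $I$ and $x$.

\begin{prop}
\label{tame}
Every ideal $I$ of $M$ has the following properties.
\begin{enumerate}
\item[(i)] The set $\{n:f(n)\in I\}$ is definable for every family $f$.
\item[(ii)] For each finitely generated act $A$, each target in $A$ and each $a\in A$, there is $q$ such that $af$ is resolved at depth $q$ for all families $f$ that avoid $I$.
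\item[(iii)] $I$ is tame.
\end{enumerate}
In particular, every finitely generated $M$-act is tame.
\end{prop}

\begin{proof}
First, (i) and (ii) imply (iii).
Suppose that $AI=\{0\}$, and take a target and a large $p$.
Piecewise, a family $f$ either avoids $I$ or satisfies $af(n)x^p=0$.
So Lemma \ref{tests} applies.

For $I=M$ there is nothing to prove.
We assume that $I\neq M$ and that all larger ideals have the three properties.
In proving (ii) we shall apply (ii) for larger ideals only to finitely many points, chosen independently of $f$.
This makes the depth independent of $f$.

Suppose that $I$ is not prime.
Then $I_1I_2\subseteq I$ for some larger ideals $I_1,I_2\neq M$; write $I_1=\bigcup_ju_jM$.
On the definable set where $f(n)\in I_1$, Lemma \ref{rewriting}(3) gives $f(n)=u_jg(n)$ piecewise.
The act $I_1/I$ is sent to $0$ by $I_2$, so it is tame, and (i) follows.
For (ii), let $f$ avoid $I$ and let $p$ be large.
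Piecewise, either $f$ avoids $I_1$, or $f(n)x^p=u_jg(n)$.
In the latter case $g$ avoids $I_2$.
So we can apply (ii) for $I_1$ and $a$, or for $I_2$ and $au_j$.

From now on let $I$ be prime, with pivot $z$.
The symbols $R$, $t_i$, $G$, $G_0$, $\lambda$, $\theta_H$ and $\rho_H$ will refer to $I$, while $N$, $P$, $x$, $W$, $D$ and $C$ will refer to the target under consideration.
By primeness, $I$ is the set of elements that send the finite act $R/\theta_G$ to $0$.
This proves (i).

\begin{claim*}
For every subgroup $H$ of $G$, the act $R/\rho_H$ is tame.
\end{claim*}

\begin{proof}
The condition $yf(n)\,\theta_H\,y'f'(n)$ is definable by Lemma \ref{rewriting}(1) and (\ref{monomial}).
So it suffices to show that $R/\lambda$ is tame, and for this we use Lemma \ref{tests}.

Put $J=I\cup MzM$.
If $y\in R$, $u\in J$ and $yu\neq0$, then $r(yu)=r(u)$.
Hence $u$ sends every element of $R/\lambda$ either to $0$ or to one fixed element $a_u$, and which of these happens is decided in the finite act $R/\theta_G$.

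Take a target in $R/\lambda$, an element $a\in R/\lambda$ and a large $p$.
If $x^p\in J$, then $afx^p$ is piecewise constant for every family $f$.
If $x^p\notin J$, then Lemma \ref{rewriting}(2) shows that, piecewise, either $f$ avoids $J$ or $f(n)x^p=f_1(n)ug(n)$.
Here $u$ lies in a fixed finite subset of $J$, and $g$ avoids $J$ because $g(n)$ is a right factor of an element of $Mx^p\setminus J$.
In this case $afx^p$ is piecewise $0$ or $a_ug$.
So (ii) for $J$, applied to $a$ and the points $a_u$, gives the hypothesis of Lemma \ref{tests}.
\end{proof}

We return to the proof of (ii), and let $f$ avoid $I$.
If $I\not\subseteq P$, then $I$ contains a power of $x$, and the domain of $f$ is empty.
If $I=P$, then Lemma \ref{rewriting}(1) gives $af(n)x=at_j(\alpha(n)x)$ piecewise.
By (\ref{local}), with a quantifier over $D$, it follows that $af$ is resolved at depth $1$.

There remains the case $I\subsetneq P$.
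Apply Lemma \ref{saturation} for $I$ to each $at_i$, obtaining subgroups $H_i$.
Choose $k$ large enough for all of them, and so large that $z^{k+1}\in P$.
Put
$$b_i=at_iz^k,\qquad J=I\cup Mz^{k+1}M,$$
so that $I\subsetneq J\subseteq P$.

Let $\Pi$ be the finite act $R/\theta_{G_0}$.
The sets $E_j=\Pi x^jW$, $j\geq1$, decrease, and $E_jx=E_{j+1}$.
Choose $p$ such that $E_p=E_{p+1}$ and such that Lemma \ref{stable} holds for $J$, $x$ and $p$.
The monoid $W$ acts on $E_p$ through $D$, and $\bar x$ acts as a permutation.
By Lemma \ref{central}, so does every element of $D$.
Hence for some $s\geq1$ the monoid $C_0=\{c^s:c\in C\}$ fixes $E_p$ pointwise.
By the same lemma, $C_0$ is a finitely generated commutative monoid and $N$ is a finitely generated $C_0$-act.

Fix $i$, write $b=b_i$ and $H=H_i$, and let
$$Y=\{y\in Rx^p:y\neq0,\ by\in N\}.$$

\begin{claim*}
There is a finite set $B\subseteq R$ such that, for each $y\in Y$,
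\begin{equation}
\label{shortcut}
yx^p\ \rho_H\ y_0mx^p\quad\text{for some $y_0\in B$ and $m\in M$ with $mx^p\notin J$.}
\end{equation}
\end{claim*}

\begin{proof}
Let $y_1,y_2,\dots$ be a sequence in $Y$.
After passing to a subsequence, all its terms lie in one $\theta_{G_0}$-class, and this class belongs to $E_p$.
By Theorem \ref{commutative} and Lemma \ref{acts} for the $C_0$-act $N$, there are $j<j'$ and $w\in W$ such that $\bar w\in C_0$ and $by_{j'}=by_jw$.
Now $y_jw\,\theta_{G_0}\,y_j\,\theta_{G_0}\,y_{j'}$; in particular $y_jw\neq0$.
Lemma \ref{saturation}(2) gives $y_{j'}\,\theta_H\,y_jw$.

Consequently there is a finite set $Y_0\subseteq Y$ such that each $y\in Y$ is $\theta_H$-related to $y_0w$ for some $y_0\in Y_0$ and $w\in W$.
If $yx^p\,\rho_H\,y_0wx^p$, then (\ref{shortcut}) holds with $m=w$, because $wx^p\in W$ and $J\subseteq P$.
If not, then (\ref{shortcut}) holds by Lemma \ref{support} for the congruence $\theta_H/\rho_H$, which $J$ annihilates by Lemma \ref{coordinates}(2).
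So we let $B$ consist of $Y_0$ and representatives for the finite set given by Lemma \ref{support}.
\end{proof}

We can now finish.
Piecewise, either $f$ avoids $J$, and we apply (ii) for $J$, or $f(n)x^p\in J\setminus I$.
In the latter case (\ref{powers}) and Lemma \ref{rewriting}(3) give $f(n)x^p=t_iz^{k+1}g(n)$ piecewise.
Put $y(n)=zg(n)x^p\in R$.
Then $af(n)x^{2p}=by(n)$, and $y(n)x^j\neq0$ for all $j$, since $f$ avoids $I$.

Let $X_1$ be the set of $n$ for which (\ref{shortcut}) holds with $y=y(n)$.
By the second claim, $X_1$ contains every $n$ with $af(n)\in N$.
By the first claim and the tameness of $J$, it is definable, and on it we can choose witnesses with $y_0$ piecewise constant and $m$ a family.
Lemma \ref{saturation}(1) now gives
$$af(n)x^{3p}=by(n)x^p=(by_0)\,m(n)x^p\qquad(n\in X_1).$$
The family $mx^p$ avoids $J$, and there are only finitely many points $by_0$, none depending on $f$.
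So (ii) for $J$ yields (ii) for $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M$ be obtained from $S$ by adjoining an identity, if necessary, and a new zero.
Then $M$ is right noetherian \cite[Section 3]{MR}, and neither (1)--(3) nor the finiteness of the $\mathcal{H}$-classes is affected.
We show that (1)--(3) are equivalent to
\begin{enumerate}
\item[(4)] {\em all prime groups of $M$ are virtually abelian.}
\end{enumerate}
The statement about $\mathcal{H}$-classes then follows from Corollary \ref{Hfinite}.

$(4)\Rightarrow(1)$.
By Proposition \ref{bounded}, a family $e(n)=v_1^{n_1}\cdots v_d^{n_d}$ maps $\N^d$ onto $M$.
By Proposition \ref{tame}, the conditions $e(n)=e(n')$ and $e(n)e(n')=e(n'')$ are definable.
Representing each element by its lexicographically least preimage, we obtain (1).
The last statement of the theorem follows on deleting those $v_i$ that are zero and applying Proposition \ref{tame} to the act $M/\rho$, where $\{0\}$ is made a $\rho$-class.

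$(1)\Rightarrow(2)$. This is Theorem \ref{automatic}(1).

$(2)\Rightarrow(4)$.
A prime ideal $P$ is finitely generated as a right ideal, and so is first-order definable in $M$ with parameters.
Hence so is the set $Dx=\{y\in R:r(y)=r(x)\}$, on which the multiplication of $D$ is $(y,xm)\mapsto ym$.
The group $G$ is interpreted in $D$ as a group of fractions.
It is finitely generated by Proposition \ref{pair}, and hence virtually abelian by Theorem \ref{automatic}.

$(3)\Rightarrow(4)$.
The set $K=xTx\setminus\{0\}$ is a subsemigroup of $M$ contained in $Dx$, and left multiplication by $\beta x\in K$ on $R$ is $\beta\bar x$.
This embeds $K$ in $D$, with image containing $D\bar x^2$.
So $K$ is cancellative, and $G$ is its group of right fractions.
Any group generated by a copy of $K$ is therefore isomorphic to $G$.

$(4)\Rightarrow(3)$.
Let $K\neq\{0\}$ be a cancellative subsemigroup, so that $0\notin K$.
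An ideal $P$ that is maximal among those disjoint from $K$ is prime.
If $x$ is a pivot for $P$, then $MxM$ contains some $k\in K$, and $k$ is itself a pivot by Lemma \ref{pivot}.
Left multiplication on $kT$ embeds $kK$ in the corresponding prime group, since $kak=kbk$ implies $a=b$ for $a,b\in K$.
So $kK$ has a virtually abelian group of right fractions.
For $a,b\in K$ the sets $kaK$ and $kbK$ meet, and hence so do $aK$ and $bK$.
Thus $K$ has a group of right fractions.
This group is generated by $kK$, which contains $k^2$ and $k^3$, and so it is virtually abelian.
\end{proof}

Presburger arithmetic is decidable and has only countably many formulas.
Together with Theorem \ref{automatic}(3), this gives the following.

\begin{corollary}
\label{consequences}
Let $S$ be a right noetherian semigroup that has finite $\mathcal{H}$-classes or, more generally, satisfies condition {\rm(3)} of Theorem \ref{main}.
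Then $S$ is finitely generated and has polynomial growth, and its first-order theory, with constants for the generators, is decidable.
In particular, the word problem and the solvability of finite systems of equations in $S$ are decidable.
Up to isomorphism there are only countably many such semigroups.
\end{corollary}

\begin{remark}
A monoid whose algebra over some field is right noetherian is itself right noetherian, since a right congruence $\rho$ can be recovered from the right ideal spanned by the elements $s-t$ with $s\,\rho\,t$.
A monoid defined by length-preserving relations is $\mathcal{H}$-trivial.
So Corollary \ref{consequences} applies to all monoids with both properties.
\end{remark}

In Theorem \ref{main} it is not enough to assume that the subgroups of $S$ are finite.

\begin{ex}
\textit{There is a right noetherian monoid with trivial subgroups that is not Presburger definable.}

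Let $G=\Z^2\rtimes\Z$, where the generator of $\Z$ acts by a matrix of infinite order.
Let $D=\Z^2\rtimes\N$, and let $I$ be its ideal of non-units.
The algebra of $D$ is a skew polynomial ring, twisted by an automorphism, over a noetherian ring; so $D$ is right noetherian.
Let $S=\N^4\cup I$, where $\N^4$ multiplies $I$ on both sides through a homomorphism onto $\Z^2$.
The $S$-act $I$ has the same congruences as the cyclic $D$-act $I$, so $S$ is right noetherian by Lemma \ref{acts} and Theorem \ref{commutative}.
Its only subgroup is trivial, but the group of fractions of $I$ is $G$, which is not virtually abelian.
\end{ex}

\section{Finite presentability and residual finiteness}

In view of Theorem \ref{main}, one might expect the semigroups in it to be finitely presented and residually finite, as the commutative ones are.
In this section we show that both properties can fail.
The examples act on two families of lines, which may or may not be glued together where they cross.

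\begin{con}
We use one of the following two sets of data.
\begin{enumerate}
\item[(a)] $E=\N$, $l=4$, $X_1=\{1,2,3\}$, $X_2=\{2,3,4\}$, $\sigma_1=(0,1,0,1)$, $\sigma_2=(1,1,0,0)$.
\item[(b)] $E=\Z$, $l=3$, $X_1=\{1,2\}$, $X_2=\{2,3\}$, $\sigma_1=(0,0,0)$, $\sigma_2=(1,0,-1)$.
\end{enumerate}
Let $e_\epsilon\in E^l$ be the characteristic vector of $X_\epsilon$, so that $e_1+\sigma_1=e_2+\sigma_2$.
Put $\Sigma=E\sigma_1+E\sigma_2$ and $Q=\{1,2\}\times E\times\Sigma$, and define
$$\pi:Q\to E^l,\qquad\pi(\epsilon,g,s)=ge_\epsilon+s.$$
In both cases one checks directly that
\begin{enumerate}
\item for each $\epsilon$, the pair $(g,s)$ is determined by the numbers $g+s_j$ with $j\in X_\epsilon$;
\item the only pairs of distinct points with the same image under $\pi$ are the pairs $(1,g,s+g\sigma_1)$, $(2,g,s+g\sigma_2)$ with $g\in E$ and $s\in\Sigma$;
\item the coordinate functions $\pi_i$ are onto $E$ and have different kernels.
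\end{enumerate}
For $\Gamma\subseteq E$, let $Q_\Gamma$ be obtained from $Q$ by identifying the pairs in (2) with $g\in\Gamma$.
Let $M_\Gamma$ consist of the following transformations of $Q_\Gamma$, acting on the right:
\begin{itemize}
\item the translations $\tau_t:(\epsilon,g,s)\mapsto(\epsilon,g,s+t)$, for $t\in\Sigma$;
\item the maps $[i,\epsilon,g,s]:q\mapsto(\epsilon,\pi_i(q)+g,s)$, for $1\leq i\leq l$ and $(\epsilon,g,s)\in Q$;
\item the constant maps, which we identify with their values.
\end{itemize}
By (1) and (3) these transformations are all different.
They form a monoid, since
$$\tau_t[i,\epsilon,g,s]=[i,\epsilon,g+t_i,s],\qquad[i,\epsilon,g,s]\tau_t=[i,\epsilon,g,s+t],$$
$$[i,\epsilon,g,s][j,\eta,h,t]=
\begin{cases}
[i,\eta,g+s_j+h,t]&\text{if }j\in X_\epsilon,\\
(\eta,s_j+h,t)&\text{otherwise.}
\end{cases}$$
These formulas show that $M_\Gamma$ is generated by finitely many translations and the maps $[i,\epsilon,g,0]$ with $|g|\leq1$.
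If $\Gamma$ is cofinite, they also show that $M_\Gamma$ is Presburger definable.
\end{con}

\begin{prop}
\label{grid}
If $E\setminus\Gamma$ is finite, then $M_\Gamma$ is right noetherian but not finitely presented.
\end{prop}

\begin{proof}
The constants form an ideal $K$, which as an act is $Q_\Gamma$.
For each $i$, the constants and the maps $[i,\epsilon,g,s]$ form a right ideal $K_i$.
By Lemma \ref{acts}(1), it suffices to show that the acts $K$, $K_i/K$ and $M_\Gamma/\bigcup_iK_i$ are noetherian.
By Theorem \ref{commutative} and Lemma \ref{acts}(2), any $M_\Gamma$-act that is finitely generated as a $\Sigma$-act is noetherian.
This deals with the last of the three.

Let $\rho$ be a non-trivial congruence on $K_i/K$, and take two distinct related elements.
By (1), and because $X_1\neq X_2$, there is $j$ such that multiplying them by $[j,\eta,h,t]$ gives
$$[i,\eta,c+h,t]\ \rho\ [i,\eta,c'+h,t]\qquad\text{or}\qquad[i,\eta,c+h,t]\ \rho\ 0$$
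for all $\eta,h,t$, where $c\neq c'$ are fixed.
So there is a finite set $F\subseteq E$ such that every element is $\rho$-related to $0$ or to some $[i,\eta,g,t]$ with $g\in F$.
Thus every proper quotient of $K_i/K$ is finitely generated as a $\Sigma$-act, and $K_i/K$ is noetherian.

Now consider an ascending chain of congruences on $K$.
Suppose that one of them, $\rho$, relates two points with different images under $\pi$.
In the same way we find $c\neq c'$ with
\begin{equation}
\label{period}
(\eta,c+h,t)\ \rho\ (\eta,c'+h,t)\quad\text{for all }\eta,h,t.
\end{equation}
Then $K/\rho$ is finitely generated as a $\Sigma$-act, and the chain terminates.
Otherwise all non-trivial classes in the chain lie in the finitely generated $\Sigma$-act $\{(\epsilon,g,s):g\notin\Gamma\}$, and again the chain terminates.

Finally, write $\Gamma$ as the union of a strictly increasing sequence of finite sets $\Gamma_n$.
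The kernel of the natural homomorphism $M_\emptyset\to M_\Gamma$ is the union of the strictly increasing kernels of the homomorphisms $M_\emptyset\to M_{\Gamma_n}$, so it is not finitely generated as a congruence.
Since $M_\emptyset$ is finitely generated, $M_\Gamma$ is not finitely presented.
\end{proof}

\begin{thm}
\label{counter}
\begin{enumerate}
\item There is an $\mathcal{H}$-trivial right noetherian monoid that is not finitely presented.
\item There is a Presburger definable right noetherian monoid, all of whose subgroups are cyclic, that is neither finitely presented nor residually finite.
\end{enumerate}
\end{thm}

\begin{proof}
We use two facts: $\mathcal{H}$-related transformations have the same image and the same kernel, and the elements of $M_\Gamma$ other than translations form an ideal.

(1) Take the data (a) and $\Gamma=E$.
The monoid $\Sigma\cong\N^2$ is $\mathcal{H}$-trivial.
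The kernel of $[i,\epsilon,g,s]$ determines $i$, and its image $\{(\epsilon,h,s):h\geq g\}$ determines $\epsilon$, $g$ and $s$.
A constant is determined by its image.
So $M_\Gamma$ is $\mathcal{H}$-trivial, and Proposition \ref{grid} applies.

(2) Take the data (b) and $\Gamma=\Z\setminus\{0\}$.
The non-trivial maximal subgroups are the group of translations and the sets $\{[i,\epsilon,g,s]:g\in\Z\}$ with $i\in X_\epsilon$, and these are infinite cyclic.

Let $\sim$ be a congruence of finite index on $M_\Gamma$.
It relates two constants with different images under $\pi$.
By (\ref{period}) there is $d\neq0$ with $(\epsilon,g,s)\sim(\epsilon,g+d,s)$ for all $\epsilon,g,s$.
Since $d,2d\in\Gamma$, we have
\begin{align*}
(1,0,0)&\sim(1,d,0)=(2,d,d\sigma_2)\sim(2,2d,d\sigma_2)=(1,2d,-d\sigma_2)\\
&\sim(1,d,-d\sigma_2)=(2,d,0)\sim(2,0,0).
\end{align*}
As $0\notin\Gamma$, the constants $(1,0,0)$ and $(2,0,0)$ are different.
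So $M_\Gamma$ is not residually finite, and the remaining assertions follow from Proposition \ref{grid}.
\end{proof}

Theorem \ref{main} gives no decision procedure when some prime group is not virtually abelian.
By Theorem \ref{counter}, the usual route to the word problem through finite presentability and residual finiteness is not available either.
We therefore end with the following question.

\begin{prob}
Does every right noetherian semigroup whose Sch\"utzenberger groups are virtually polycyclic have decidable word problem?
\end{prob}

\end{document}
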